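\documentclass[epjST]{svjour}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{Hubbard Hamiltonians of near-minimal size that reproduce the self-energy and time evolution of any molecule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\abstract{
Self-energy mapping replaces a molecule by a Hubbard model with a full hopping matrix and on-site interactions. Existing mappings are fits, and they carry no error bound. In this work, we construct a mapping that converges at all times and at all nonreal frequencies. A molecule with $N$ orbitals and tensor-hypercontraction rank $M$ is mapped onto $2M+2N+2$ sites, with real spin-independent hopping, one uniform repulsion $U$, and a single down-spin electron. The parameters follow from the integrals by linear algebra. We prove explicit $O(1/U)$ bounds for the spectrum, the time evolution, the Green's function and the self-energy, and show that extrapolation in $1/U$ converges exponentially. We also prove that any such mapping needs at least $M-N$ sites in the worst case, so one site per orbital is not enough. For spin-dependent integrals, the upper and lower bounds agree to leading order over a wide range of ranks. The price is a large, although polynomially bounded, value of $U$.
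}
\maketitle

\section{Introduction}

A molecular Hamiltonian in a basis of $N$ orbitals has of order $N^4$ interaction terms. A direct Trotter step needs gates for each of them, and a variational calculation has to measure them. A Hubbard model has one interaction term per site, and these terms commute. It is therefore useful to know whether a Hubbard model can stand in for a molecule, and how large it must be.

Daniel, Dhawan, Zgid and Freericks~\cite{daniel} proposed to make this replacement at the level of the self-energy. Following Ref.~\cite{rusakov}, they used one site per orbital and chose the interaction to match the first moment of the self-energy, which they took from exact diagonalization of a four-site hydrogen ring. Their algorithm presumes that a sparse Hamiltonian with nearly the correct self-energy exists. Dhawan, Metcalf and Zgid~\cite{dhawan} found numerically that on-site fits can miss the off-diagonal self-energy, and improved them by adding $O(N^2)$ two-index interactions. Neither fit has a parameter that drives the error to zero. Luo and Cirac~\cite{luo} obtained controlled time evolution in a different way. They embed the orbitals isometrically in a larger basis, using tensor hypercontraction (THC)~\cite{thc} of rank $M$. This requires $O(M^2)$ density-density interactions and a reset of the extra modes after each step.

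It is also known that local interactions can generate nonlocal ones. Arg\"uello-Luengo \emph{et al.}~\cite{arguello} use a single mobile excitation to mediate the Coulomb repulsion on a real-space grid. Lanat\`a~\cite{lanata} obtains extended Hubbard models as low-energy limits of models in which auxiliary fermions interact locally. Perturbative gadgets~\cite{oliveira,bdl,cmp} allow general spin Hamiltonians to be encoded in half-filled Hubbard models~\cite{schuch,ogorman}, but the charge is then frozen, so the one-electron Green's function is not carried over.

In this work, we combine the isometric embedding of Ref.~\cite{luo} with a single mediator, as in Ref.~\cite{arguello}. The new ingredient is that the mediator can be one reversed spin of the ordinary Hubbard model, and that its response can be programmed to equal an arbitrary THC kernel. One hopping matrix, shared by both spins, then holds the entire molecule. This turns the premise of Ref.~\cite{daniel} into a theorem, with $O(M)$ interaction terms. We also prove that of order $M$ sites are necessary. To our knowledge, neither statement was known. Table~\ref{tab:compare} compares the mappings.

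\begin{table}[htb]
\centering
\caption{Sparse representations of a molecule with $N$ orbitals and THC rank $M$.}
\label{tab:compare}
\begin{tabular}{llll}
\hline\noalign{\smallskip}
Mapping & Sites & Interaction terms & Accuracy\\
\noalign{\smallskip}\hline\noalign{\smallskip}
Ref.~\cite{daniel} & $N$ & one per site & first-moment fit\\
Ref.~\cite{dhawan} & $N$ & $O(N^2)$ & second-order fit\\
Ref.~\cite{luo} & $M$ & $O(M^2)$, and resets & controlled\\
Theorem~\ref{thm:map} & $2M+2N+2$ & one per site & controlled\\
Theorem~\ref{thm:lower} & at least $M-N$ & one per site & any convergent mapping\\
\noalign{\smallskip}\hline
\end{tabular}
\end{table}

\section{Formalism}

We work at $T=0$ with $N_e$ electrons in $n=2N$ real spin orbitals, where $0<N_e<n$. For statements about Green's functions, we assume that the $N_e$-electron ground state is nondegenerate, with energy $E_0$ and gap $\gamma$. The retarded Green's function is $G_{pq}(t)=-i\theta(t)\langle\{\hat a_p(t),\hat a_q^\dagger\}\rangle$. For $\delta=\mathrm{Im}\,z>0$, its transform $\int_0^\infty e^{izt}G(t)\,dt$ is
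\begin{equation}
G_{pq}(z)=\langle \hat a_p(z+E_0-\hat{\mathcal H})^{-1}\hat a_q^\dagger\rangle+\langle \hat a_q^\dagger(z-E_0+\hat{\mathcal H})^{-1}\hat a_p\rangle .
\label{eq:G}
\end{equation}
The self-energy is $\Sigma(z)=z-h-G(z)^{-1}$, with $h$ the one-electron matrix. All norms are operator norms.

The THC form of the two-electron integrals is
\begin{equation}
(pq|rs)=\sum_{\mu,\nu=1}^{M}X_{\mu p}X_{\mu q}Z_{\mu\nu}X_{\nu r}X_{\nu s},
\label{eq:thc}
\end{equation}
with $X$ real and $Z$ real and symmetric. An exact factorization always exists with $M=N(N+1)/2$. To see this, let $x$ run over the coordinate vectors and their pairwise sums; the matrices $xx^T$ then form a basis of the symmetric matrices. Empirically, $M=O(N)$ is already accurate~\cite{luo,lee}. We take Eq.~(\ref{eq:thc}) as the definition of the molecule.

We include spin by giving both $p$ and $\mu$ a spin label. Then $X$ is an $m\times n$ matrix with $m=2M$, and $Z$ is an $m\times m$ matrix that does not depend on the spin labels. We rescale the two so that $\|X\|\le1$. With $\hat f_\mu=\sum_pX_{\mu p}\hat a_p$,
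\begin{equation}
\hat{\mathcal H}_{\rm mol}=\sum_{pq}h_{pq}\hat a_p^\dagger\hat a_q+\hat V,\qquad
\hat V=\frac12\sum_{\mu,\nu=1}^{m}Z_{\mu\nu}\hat f_\mu^\dagger\hat f_\nu^\dagger\hat f_\nu\hat f_\mu .
\label{eq:mol}
\end{equation}
The construction uses only Eq.~(\ref{eq:mol}), so it also covers spin-dependent integrals. We fix any energy $\Lambda$ that satisfies
\begin{equation}
\Lambda\ge4\|\hat{\mathcal H}_{\rm mol}\|\qquad\text{and}\qquad\Lambda\ge2^{14}m\|Z\| .
\label{eq:Lambda}
\end{equation}
The first norm may be replaced by the sum of the absolute values of the coefficients in Eq.~(\ref{eq:mol}). We have not optimized the constants.

The sparse Hamiltonian has the same form as in Ref.~\cite{daniel},
\begin{equation}
\hat{\mathcal H}_U=\sum_{ij\sigma}t_{ij}\hat c_{i\sigma}^\dagger\hat c_{j\sigma}+U\hat D+E_c,\qquad
\hat D=\sum_{i=1}^L\hat n_{i\uparrow}\hat n_{i\downarrow},
\label{eq:hub}
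\end{equation}
where $L=m+n+2$ and $E_c$ is a constant. We use it in the sector with $N_\downarrow=1$ and $N_\uparrow=N_e+1$. Every molecular electron is represented by an up electron, and its physical spin becomes part of the orbital label. Up electrons do not interact directly. They interact by polarizing the down electron, which sits in a doubly occupied core orbital.

Table~\ref{tab:sites} defines the core orbital $\phi\in\mathbb R^L$ and an $L\times n$ matrix $W$, whose columns represent the molecular spin orbitals. A subscript $c$ denotes restriction to the $m+1$ coupled sites $1,\dots,m,*$. Since $\|X\|\le1$, we have $W_c^TW_c\le1/8$. The table gives $\phi^T\phi=1$, $W^TW=1$ and $\phi^TW=\phi_c^TW_c=0$. We identify $\hat a_p=\sum_iW_{ip}\hat c_{i\uparrow}$.

\begin{table}[htb]
\centering
\caption{The sites of the Hubbard model. Here $X_\mu$ is row $\mu$ of $X$.}
\label{tab:sites}
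\begin{tabular}{llll}
\hline\noalign{\smallskip}
Site & Number & $\phi_i$ & Rows of $W$\\
\noalign{\smallskip}\hline\noalign{\smallskip}
$\mu$ & $m$ & $1/(2\sqrt m)$ & $X_\mu/4$\\
$*$ & $1$ & $1/2$ & $-\sum_\mu X_\mu/(4\sqrt m)$\\
padding & $n$ & $0$ & $(1-W_c^TW_c)^{1/2}$\\
reservoir & $1$ & $1/\sqrt2$ & $0$\\
\noalign{\smallskip}\hline
\end{tabular}
\end{table}

The remaining $m+1$ orbitals, which we call virtual, span the range of the projector $1-\phi\phi^T-WW^T$. Let $Y$ consist of the columns of this projector that belong to the coupled sites. Then
\begin{equation}
\Gamma=Y^TY=1-\phi_c\phi_c^T-W_cW_c^T\ge\tfrac12 ,
\end{equation}
because $\phi_c^T\phi_c=1/2$ and $\phi_c^TW_c=0$. The columns of $Y$ are therefore a basis of the virtual space. We extend $Z$ by a zero row and column for the site $*$, and define
\begin{equation}
S=\frac7{32}-\frac{512\,m}{\Lambda}Z-W_cW_c^T,\qquad
\Omega=WW^T+YS^{-1}Y^T .
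\end{equation}
Equation~(\ref{eq:Lambda}) gives $1/16\le S\le1/4$. Let $e_k$ be real orthonormal eigenvectors of $\Omega$, with eigenvalues $\omega_k$. The core $e_0=\phi$ has $\omega_0=0$, and the molecular orbitals have $\omega_k=1$. The virtual orbitals, labeled by $v$, have the eigenvalues of $S^{-1/2}\Gamma S^{-1/2}$, so $2\le\omega_v\le16$.

The pseudoinverse of $\Omega$ is
\begin{equation}
R=\sum_{k\ne0}\frac{e_ke_k^T}{\omega_k}=WW^T+Y\Gamma^{-1}S\Gamma^{-1}Y^T .
\end{equation}
Since $Y_c=\Gamma$, its block on the coupled sites is
\begin{equation}
R_{cc}=W_cW_c^T+S=\frac7{32}-\frac{512\,m}{\Lambda}Z .
\label{eq:R}
\end{equation}
This identity is the purpose of the construction: off the diagonal, the static propagator of the down electron is proportional to $-Z$.

Finally, we need one-electron counterterms. Let $O_k$ be the diagonal matrix with entries $(e_k)_i\phi_i$. Set $\alpha_k=\phi^TO_k\phi$, $A_k=W^TO_kW$ and $b_{kl}=W^TO_ke_l$, and define
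\begin{align}
\tau&=\sum_{k\ne0}\frac{2\alpha_kA_k+A_k^2}{\omega_k}+\sum_{k,v}\frac{b_{kv}b_{kv}^T}{\omega_k+\omega_v-1}-\sum_k\frac{b_{k0}b_{k0}^T}{\omega_k+1},\\
\kappa&=\sum_{k\ne0}\frac{\alpha_k^2}{\omega_k}+\sum_k\frac{b_{k0}^Tb_{k0}}{\omega_k+1}+\sum_{k,v}\frac{(e_v^TO_k\phi)^2}{\omega_k+\omega_v}.
\end{align}
The mapping is
\begin{equation}
(t_{ij})=\frac{U^2}{\Lambda}(\Omega-1)+W\big(h+\Lambda\tau-UA_0\big)W^T,\qquad
E_c=\frac{2U^2}{\Lambda}-U\alpha_0+\Lambda\kappa .
\label{eq:map}
\end{equation}
It takes polynomial time to evaluate and requires no many-body calculation.

We write $G_U$ for the ground-state Green's function of the operators $\hat a_p$ in the Hubbard model, and set $\Sigma_U=z-h-G_U^{-1}$. The hopping matrix does not mix the molecular orbitals with the others, so all of the frequency dependence of $\Sigma_U$ comes from the on-site interaction.

\section{Results}

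Let $P$ project onto the states with a single down electron, a doubly occupied core and no virtual electrons. These states form a copy of the molecular Fock space, on which $\hat{\mathcal H}_{\rm mol}$ acts. We use the abbreviations
\begin{equation}
g=\Lambda/U,\qquad\eta=\Lambda^2/U .
\end{equation}

\begin{theorem}\label{thm:map}
For $U\ge8\Lambda$, the Hubbard model of Eq.~(\ref{eq:map}) has the following properties.

(i) Its lowest $\binom n{N_e}$ eigenvalues differ from the molecular ones, taken in order, by at most $\eta/2$. All other eigenvalues in the sector are at least $2\Lambda$.

(ii) For all $t$, $\|e^{-i\hat{\mathcal H}_Ut}P-e^{-i\hat{\mathcal H}_{\rm mol}t}P\|\le2g+2\eta|t|$.

(iii) If $\eta\le\gamma/4$, then for all $t\ge0$ and all $z$ with $\delta>0$,
\begin{equation}
\|G_U(t)-G(t)\|\le8\eta\Big(t+\frac5\gamma\Big),\qquad
\|G_U(z)-G(z)\|\le\epsilon_z\equiv\frac{8\eta}{\delta}\Big(\frac1\delta+\frac5\gamma\Big).
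\label{eq:Gbound}
\end{equation}
With $b_z=(|z|+\Lambda/2)^2/\delta$, we also have $\|\Sigma_U(z)-\Sigma(z)\|\le2b_z^2\epsilon_z$ whenever $b_z\epsilon_z\le1/2$.
\end{theorem}

The proof has three steps. We find the second-order effective Hamiltonian, bound the remainder, and then pass to the observables. Throughout, $N_\downarrow=1$ and $Q=1-P$. For an $n\times n$ matrix $A$, we write $\hat A=\sum_{ij\sigma}(WAW^T)_{ij}\hat c_{i\sigma}^\dagger\hat c_{j\sigma}$. This operator commutes with $P$, and it equals $\sum_{pq}A_{pq}\hat a_p^\dagger\hat a_q$ on the range of $P$.

\emph{The effective Hamiltonian.} Equation~(\ref{eq:map}) says that
\begin{equation}
\hat{\mathcal H}_U/\Lambda=K(g)\equiv g^{-2}K_0+g^{-1}K_1+K_2,
\end{equation}
where
\begin{equation}
K_0=2+\sum_{ij\sigma}(\Omega-1)_{ij}\hat c_{i\sigma}^\dagger\hat c_{j\sigma},\quad
K_1=\hat D-\alpha_0-\hat A_0,\quad
K_2=\kappa+\hat\tau+\hat h/\Lambda .
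\end{equation}
In $K_0$, the core has energy $-1$, the molecular orbitals have energy $0$, and the virtual orbitals have energy at least $1$. Hence $K_0P=0$ and $K_0\ge Q$. We let $K_0^{-1}$ denote the inverse on the range of $Q$, extended by zero.

The matrix element of $\hat D$ that takes the down electron from $\phi$ to $e_k$ is the operator $\sum_i(O_k)_{ii}\hat n_{i\uparrow}$. On the range of $P$, this operator equals
\begin{equation}
(\alpha_k+\hat A_k)+\sum_v\hat c_{v\uparrow}^\dagger\hat b_{kv}+\hat b_{k0}^\dagger\hat c_{0\uparrow}+\sum_v(e_v^TO_k\phi)\,\hat c_{v\uparrow}^\dagger\hat c_{0\uparrow}.
\label{eq:channels}
\end{equation}
Here $\hat b_{kl}=\sum_p(b_{kl})_p\hat a_p$, the labels $0$ and $v$ refer to the orbitals $e_0$ and $e_v$, and $\hat A_k$ acts on the up electrons only. Taking $k=0$ gives $P\hat DP=(\alpha_0+\hat A_0)P$. Thus $PK_1P=0$ and $QK_1P=Q\hat DP$.

The terms in Eq.~(\ref{eq:channels}) produce eigenstates of $K_0$ with eigenvalues $\omega_k$, $\omega_k+\omega_v-1$, $\omega_k+1$ and $\omega_k+\omega_v$, respectively. Different terms, and different $k$ or $v$, produce orthogonal states. On the range of $P$, the operator $F=PK_1K_0^{-1}K_1P$ is therefore
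\begin{equation}
F=\sum_{k\ne0}\frac{(\alpha_k+\hat A_k)^2}{\omega_k}+\sum_{k,v}\frac{\hat b_{kv}^\dagger\hat b_{kv}}{\omega_k+\omega_v-1}+\sum_k\frac{\hat b_{k0}\hat b_{k0}^\dagger}{\omega_k+1}+\sum_{k,v}\frac{(e_v^TO_k\phi)^2}{\omega_k+\omega_v}.
\end{equation}
After normal ordering, its constant and one-electron parts are $\kappa$ and $\hat\tau$. Only the first sum has a two-electron part. With $\hat w_i=\sum_pW_{ip}\hat a_p$, we have $\hat A_k=\sum_i(e_k)_i\phi_i\hat w_i^\dagger\hat w_i$, so this part is
\begin{equation}
\sum_{ij}\phi_i\phi_jR_{ij}\,\hat w_i^\dagger\hat w_j^\dagger\hat w_j\hat w_i
=-\frac1{4m}\,\frac{512\,m}{\Lambda}\,\frac1{256}\sum_{\mu\nu}Z_{\mu\nu}\hat f_\mu^\dagger\hat f_\nu^\dagger\hat f_\nu\hat f_\mu=-\frac{\hat V}{\Lambda}.
\end{equation}
We used Eq.~(\ref{eq:R}) and two facts: $\phi_i\hat w_i$ vanishes outside the coupled sites, and the terms with $i=j$ vanish because $\hat w_i^2=0$. We conclude that
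\begin{equation}
PK_2P-F=K_{\rm mol}\equiv\hat{\mathcal H}_{\rm mol}P/\Lambda ,
\label{eq:eff}
\end{equation}
exactly and for every number of electrons.

\emph{The remainder.} We need the bounds
\begin{equation}
\|K_{\rm mol}\|\le\tfrac14,\qquad\|QK_1P\|\le\tfrac12,\qquad\|K_1\|\le1,\qquad\|K_2\|\le2 .
\label{eq:norms}
\end{equation}
The first is Eq.~(\ref{eq:Lambda}). With one down electron, $\hat D$ is a projector, so $\|Q\hat DP\|=\|Q(\hat D-\frac12)P\|\le\frac12$. Next, $\alpha_0=\sum_i\phi_i^4\le3/8$, while $A_0\ge0$ and $\mathrm{Tr}\,A_0\le1/16$. Hence $0\le\alpha_0+\hat A_0\le1/2$, which gives the third bound. Since $0\le F\le1/4$, Eq.~(\ref{eq:eff}) shows that the up-spin part of $K_2$, including $\kappa$, has its spectrum in $[-\frac14,\frac12]$. Each eigenvalue of the matrix $\tau+h/\Lambda$ is a difference of two points of this spectrum. The down electron therefore adds at most $3/4$, which gives the last bound.

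Now allow $g$ to be complex, with $0<|g|\le1/8$. Fix the number of electrons and take $|\zeta|\le2$. The block $C=Q(K-\zeta)Q$ equals $g^{-2}$ times the sum of $K_0$ and a perturbation of norm at most $|g|+4|g|^2\le\frac32|g|$. The Neumann series gives $C^{-1}=g^2(K_0^{-1}+\Delta)$, with $\|\Delta\|\le2|g|$. By Eq.~(\ref{eq:eff}), the Schur complement of $\zeta-K$ on the range of $P$ is
\begin{equation}
\mathcal S(\zeta)=\zeta-K_{\rm mol}+PK_1\Delta K_1P,\qquad\|PK_1\Delta K_1P\|\le|g|/2 .
\label{eq:schur}
\end{equation}
Block inversion gives
\begin{equation}
(\zeta-K)^{-1}=(P-g^{-1}C^{-1}K_1P)\,\mathcal S^{-1}\,(P-g^{-1}PK_1C^{-1})-C^{-1}.
\end{equation}
Suppose that $\zeta$ is at distance at least $\ell$ from the spectrum of $K_{\rm mol}$ on the range of $P$, where $|g|\le\ell\le1$. Then $\|\mathcal S^{-1}\|\le2/\ell$ and $\|\mathcal S^{-1}-(\zeta-K_{\rm mol})^{-1}\|\le|g|/\ell^2$. Each outer factor differs from $P$ by at most $\frac58|g|$, and $\|C^{-1}\|\le\frac54|g|^2$. Adding the contributions,
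\begin{equation}
\big\|(\zeta-K)^{-1}-(\zeta-K_{\rm mol})^{-1}P\big\|\le\frac{|g|}{\ell^2}+\frac{2.6|g|}{\ell}+0.16|g|\le\frac{4|g|}{\ell^2}.
\label{eq:res}
\end{equation}

\emph{The observables.} For real $g$ and real $\zeta\in[-2,2]$, the block $C$ is positive. By Sylvester's law of inertia, the number of eigenvalues of $K$ below $\zeta$ equals the number of positive eigenvalues of $\mathcal S(\zeta)$. By Eq.~(\ref{eq:schur}), this lies between the numbers of molecular eigenvalues of $K_{\rm mol}$ below $\zeta-g/2$ and below $\zeta+g/2$. This proves (i).

For (ii), let $T_1=K_0^{-1}K_1P$ and $T_2=K_0^{-1}K_1T_1$, each of norm at most $1/2$. Set $T=P-gT_1+g^2T_2$, so that $\|T-P\|\le9g/16$. The terms of order $1/g$ cancel in $KT$, and Eq.~(\ref{eq:eff}) gives
\begin{equation}
KT-TK_{\rm mol}=gK_1T_2+K_2(T-P)-(T-P)K_{\rm mol}.
\end{equation}
By Eq.~(\ref{eq:norms}), the right side has norm at most $2g$. Duhamel's formula then bounds $\|e^{-iKs}T-Te^{-iK_{\rm mol}s}\|$ by $2g|s|$. Replacing $T$ by $P$ on both sides costs at most $9g/8$. Setting $s=\Lambda t$ proves (ii).

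For (iii), integrate Eq.~(\ref{eq:res}) around the circle of radius $\ell=\gamma/(2\Lambda)$ centered at $E_0/\Lambda$. By (i), the circle encloses only the Hubbard ground state. The two ground-state projectors thus differ by at most $4g/\ell=8\eta/\gamma$ in operator norm, and by twice this in trace norm. The anticommutator has norm at most $2$. Replacing the Hubbard ground state by the molecular one therefore changes $G_{U,pq}(t)$ by at most $32\eta/\gamma$.

After this replacement, each of the four exponentials in the anticommutator acts on a state in the range of $P$. By (ii), changing them to molecular exponentials costs at most $8g+8\eta t$. Since $\gamma\le\Lambda/2$, we have $8g\le4\eta/\gamma$, and the total is at most $8\eta(t+5/\gamma)$. The same estimate holds for any normalized combinations of orbitals, so it bounds the matrix norm. Integration against $e^{-\delta t}$ gives the second bound in Eq.~(\ref{eq:Gbound}).

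The poles of $G$ lie in $[-\Lambda/2,\Lambda/2]$, and their residues are positive semidefinite and sum to the identity. Hence $-\mathrm{Im}\,G(z)\ge1/b_z$, which implies $\|G^{-1}\|\le b_z$. If $b_z\epsilon_z\le1/2$, then $\|G_U^{-1}\|\le2b_z$. The identity $\Sigma_U-\Sigma=G^{-1}(G_U-G)G_U^{-1}$ completes the proof.\hfill$\square$

\medskip
Theorem~\ref{thm:map} requires $U$ to grow as the inverse of the error. Harley and Christandl~\cite{harley} showed that extrapolation avoids such growth for local equilibrium observables of gadget Hamiltonians. Because Eq.~(\ref{eq:res}) holds for complex $g$, their idea extends to our Green's function.

\begin{theorem}\label{thm:extra}
Let $|z|\le\Lambda$, $\gamma_z=\min(\gamma,\delta)>0$ and $U_*=48\Lambda^2/\gamma_z$. For any distinct $U_1,\dots,U_J\ge U_*$,
\begin{equation}
\Big\|G(z)-\sum_{j=1}^J\lambda_jG_{U_j}(z)\Big\|\le\frac9{\gamma_z}\,2^{-J},\qquad
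\lambda_j=\prod_{k\ne j}\frac{U_j}{U_j-U_k}.
\end{equation}
\end{theorem}

To prove this, take $\ell=\gamma_z/(2\Lambda)$ and complex $g$ with $0<|g|\le\ell/8$. Let $\Pi(g)$ be the Riesz projection of $K(g)$ for the circle of radius $\ell$ around $E_0/\Lambda$. By Eq.~(\ref{eq:res}), it is within $1/2$ of the molecular ground-state projector. It therefore has rank one and norm at most $3/2$. Both $\Pi(g)$ and its eigenvalue $\zeta_0(g)$ are analytic in $g$.

The points $\zeta_0(g)\pm z/\Lambda$ have modulus below $2$ and lie at least $\ell$ from the real axis. Equation~(\ref{eq:res}), used with $N_e\pm1$ electrons, bounds the resolvents there by $3/(2\ell)$. We continue Eq.~(\ref{eq:G}) to complex $g$ by replacing the expectation value with the trace against $\Pi(g)$. The continued function is bounded by $2\cdot\frac32\cdot\frac3{2\ell\Lambda}=9/\gamma_z$. Its singularity at $g=0$ is thus removable, and its value there is $G(z)$ by Theorem~\ref{thm:map}.

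The sum $\sum_j\lambda_jG_{U_j}$ is the value at $g=0$ of the interpolating polynomial with nodes $g_j=\Lambda/U_j\le\ell/24$. Hermite's remainder formula~\cite{trefethen} on the circle $|g|=\ell/8$ bounds its error by $(9/\gamma_z)\prod_jg_j/(\ell/8-g_j)$. Each factor is at most $1/2$.\hfill$\square$

\medskip
With exact data, any accuracy can therefore be reached with $U\le2U_*$. With noisy data, one should use the Chebyshev nodes $U_j=U_*/\sin^2[(2j-1)\pi/(4J)]$. They satisfy $U_j\le4J^2U_*$ and amplify the noise by at most $\sum_j|\lambda_j|\le1+(2/\pi)\ln J$~\cite{trefethen}. The largest $U$ then grows only as the squared logarithm of the inverse error.

We next ask whether a better fit could manage with far fewer sites. By a \emph{model family}, we mean number-conserving Hamiltonians on a fixed finite set of modes, together with operators $\hat a_p$ that are linear in the annihilation operators. Both must depend polynomially on $d$ real parameters, which may be arbitrarily large. The Green's function is evaluated in the uniform mixture of the ground states in any sector of fixed $(N_\uparrow,N_\downarrow)$, or of fixed total number.

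Fix distinct frequencies $z_0,\dots,z_J$ in the upper half plane, with $J\ge n^3$, and set
\begin{equation}
\Phi=\big(G(z_j)^{-1}-G(z_0)^{-1}-z_j+z_0\big)_{j=1}^J=\big(\Sigma(z_0)-\Sigma(z_j)\big)_{j=1}^J .
\end{equation}
We say that a family \emph{reproduces} a molecule if its values of $\Phi$ come arbitrarily close to the molecular value. This asks only for the dynamical part of the self-energy, as in Refs.~\cite{daniel,dhawan}. For spin-independent integrals, we ask only for one $N\times N$ spin block.

\begin{theorem}\label{thm:lower}
(a) Let $M\le N^2/4$. There are spin-independent $h$ and $X$, a closed-shell electron number, and a nonempty open set of positive definite $M\times M$ matrices $Z$, such that a family with $d<M(M+1)/2$ reproduces only a subset of measure zero.

(b) Let $m\le n^2/4$ and allow spin-dependent integrals. A family that reproduces every Hamiltonian of the form (\ref{eq:mol}) with a nondegenerate ground state must have $d\ge(1-4/n-4m/n^2)\,m(m-1)/2$.
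\end{theorem}

The proof compares dimensions. Within each sector, the ground-space projector of the family is a semialgebraic function of the parameters, and hence so is $\Phi$. Semialgebraic maps do not increase dimension, and a semialgebraic set has the same dimension as its closure~\cite[Sect.~2.8]{bcr}. The closure of the values of $\Phi$ attained by the family thus has dimension at most $d$.

Suppose now that the molecular map $Z\mapsto\Phi$, regarded as a function of $d'$ entries of $Z$, has an injective differential at some point. It is then bi-Lipschitz near that point. If $d<d'$, the reproduced $Z$ in this neighborhood have measure zero. It remains to find such a point.

For (a), take $h$ diagonal, with increasing entries $\varepsilon_p$ that are linearly independent over the rationals. Doubly occupy the lowest $\lfloor N/2\rfloor$ orbitals. We label these by $i,j$ and the empty orbitals by $a,b$. Choose a set $\mathcal M$ of $M$ pairs $(ia)$, and let $X_{(ia),p}=\delta_{pi}+\delta_{pa}$. The normalization of $X$ plays no role here. Entries of $Z$ with an index outside $\mathcal M$ are understood to be zero.

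The ground state at $Z=0$ is nondegenerate, so $\Phi$ is analytic there. The first-order self-energy is static, so $\Phi=\Phi_2+O(Z^3)$ with $\Phi_2$ quadratic in $Z$. The dynamical second-order self-energy is~\cite[Ch.~7]{szabo}
\begin{equation}
\sum_{iab}\frac{(pa|ib)[2(qa|ib)-(qb|ia)]}{z+\varepsilon_i-\varepsilon_a-\varepsilon_b}
+\sum_{ija}\frac{(pi|aj)[2(qi|aj)-(qj|ai)]}{z+\varepsilon_a-\varepsilon_i-\varepsilon_j}.
\label{eq:second}
\end{equation}
Its poles are distinct, apart from the exchanges $a\leftrightarrow b$ and $i\leftrightarrow j$, and there are at most $J$ of them. A constant plus a sum of $J$ simple poles cannot have $J+1$ zeros unless it vanishes. The residues are therefore linear functions of $\Phi_2$.

Fix $i,a,b$, and let $u_p=(pa|ib)$ and $v_p=(pb|ia)$. Equation~(\ref{eq:thc}) gives
\begin{equation}
u_p=\sum_j(\delta_{pj}+\delta_{pa})Z_{ja,ib},\qquad v_p=\sum_j(\delta_{pj}+\delta_{pb})Z_{jb,ia}.
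\end{equation}
Suppose that all entries of $Z$ indexed by $\mathcal M$ are positive, and that $(ja),(ib)\in\mathcal M$. Then $u_a>0$. Let $r$ be the residue at $\varepsilon_a+\varepsilon_b-\varepsilon_i$. For $a=b$, we have $r=uu^T$, so $Z_{ja,ia}=r_{ja}/\sqrt{r_{aa}}$. For $a\ne b$, we have $r=u(2u-v)^T+v(2v-u)^T$ and $v_a=0$, so
\begin{equation}
2Z_{ja,ib}-Z_{jb,ia}=\frac{r_{ja}}{\sqrt{r_{aa}/2}}.
\end{equation}
If $(jb)$ or $(ia)$ lies outside $\mathcal M$, this determines $Z_{ja,ib}$. Otherwise, the same equation holds with $a$ and $b$ exchanged, and the two equations determine both entries.

Thus $Z$ is a smooth function of $\Phi_2$, and $\Phi_2$ has an injective differential at every $Z_0$ with positive entries. Choose $Z_0$ to be positive definite as well. The differential of $\Phi$ at $sZ_0$ is $s$ times that of $\Phi_2$ at $Z_0$, plus $O(s^2)$. It is injective for small $s>0$, which proves (a).

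For (b), use the same construction with $n/2$ occupied spin orbitals and $m$ pairs. For $a\ne b$, the residue is now $r=(u-v)(u-v)^T$~\cite[Ch.~7]{szabo}. Call two elements $(ja),(ib)$ of $\mathcal M$ good if $i\ne j$, $a\ne b$ and $(jb)\notin\mathcal M$. For these, $r_{jj}=Z_{ja,ib}^2$. We vary only the good entries and set the others to zero, and the argument above applies. If $\mathcal M$ is drawn uniformly at random, two of its elements fail to be good with probability at most $4/n+4m/n^2$. Some $\mathcal M$ therefore has at least the stated number of good entries.\hfill$\square$

\medskip
Consider a Hubbard model on $L$ sites with real spin-independent hopping. Allow a different $U_i$ of either sign on each site, and let the $\hat a_p$ be arbitrary real combinations of the $\hat c_{i\uparrow}$. Then $d=L(L+1)/2+L+NL$. If $L\le M-N-1$, we find
\begin{equation}
2d=L(L+2N+3)\le M(M+1)-(N+1)(N+2),
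\end{equation}
and part (a) applies. For $M\le N^2/4$, the smallest number of sites that works for all integrals of rank $M$ therefore satisfies
\begin{equation}
M-N\;\le\;L_{\min}\;\le\;2M+2N+2 .
\end{equation}
For spin-dependent integrals, the same count with part (b) gives $L_{\min}=(1+o(1))\,m$ when $n\ll m\ll n^2$. In that case our value $L=m+n+2$ is optimal to leading order.

With no assumption on the rank, $L_{\min}$ lies between $\lfloor N^2/4\rfloor-N$ and $(N+1)(N+2)$. A mapping with one site per orbital, as in Ref.~\cite{daniel}, has $d\le N(N+3)/2$. It cannot be accurate for all integrals once $N\ge5$. The two-index fits of Ref.~\cite{dhawan} have $d=O(N^2)$, so they are excluded as well once $M/N$ exceeds a constant.

\section{Discussion}

The hybrid algorithm keeps the steps of Ref.~\cite{daniel}, with Eq.~(\ref{eq:map}) in place of the fit. One prepares a molecular trial state in the orbitals $\hat a_p$, for example by unitary coupled cluster, and fills the core. One then measures the Green's function with an ancilla qubit~\cite{ortiz} and applies Dyson's equation. The Hubbard ground state need not be prepared for this. If the trial state has fidelity $\mathcal F$ with the molecular ground state, the proof of Theorem~\ref{thm:map}(iii) bounds the error in $G(t)$ by $8g+8\eta t+4\sqrt{1-\mathcal F}$.

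The time evolution is simple in this sector, because $1-2\hat D$ is a single layer of $L$ controlled-$Z$ gates. The interaction-picture method~\cite{lowwiebe} reaches an error $\epsilon$ with $O(Ut\log(Ut/\epsilon))$ controlled uses of this layer and of free-electron evolution. Each free evolution takes $O(L^2)$ Givens rotations~\cite{kivlichan}, and the large hopping scale $U^2/\Lambda$ enters only through the precision of the phases. Since $U\gg\Lambda$, we claim no gate-count advantage over direct qubitization of the THC Hamiltonian~\cite{lee}, and the bounds are far outside the reach of near-term machines. What we have settled is the existence, accuracy and size of the sparse model.

There are three further qualifications. First, the bound on the self-energy is uniform on compact subsets of the upper half plane, but not as $|z|\to\infty$, so it does not imply that high-frequency moments match. Second, Theorem~\ref{thm:lower} is a worst-case statement about integrals, and a particular molecule may admit a smaller model. Third, the number of down electrons is fixed. It is conserved, so this causes no difficulty on a quantum computer. If desired, one can add the uniform Zeeman term $U^2(\hat N_\downarrow-1)/(2\Lambda)$. It vanishes in our sector and places every other value of $N_\downarrow$ at least $U^2/(2\Lambda)-O(U)$ higher.

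The mapping also shows that one reversed spin is enough to make the Hubbard model hard. Estimating the ground-state energy of the half-filled Hubbard model to inverse-polynomial precision is QMA-complete, for uniform $U$ and real hopping of polynomial size on a general graph~\cite{ogorman}. Such a model has the form (\ref{eq:mol}) with $X=1$. By Theorem~\ref{thm:map}(i), the problem remains QMA-complete with $N_\downarrow=1$, when diagonal hopping terms are allowed.

\section{Conclusions}

We have shown that every molecular Hamiltonian in a real orbital basis is the low-energy limit of a Hubbard model with a full hopping matrix and one uniform on-site repulsion. The molecular electron operators map to linear combinations of Hubbard electron operators. As a result, the spectrum, the time evolution, the Green's function and the full self-energy matrix are all reproduced with explicit error bounds. No reference self-energy has to be computed first.

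The number of sites needed in the worst case is set by the THC rank of the interaction. For $N\ll M\le N^2/4$, our mapping is asymptotically within a factor of two of the best possible, and it is asymptotically optimal for spin-dependent integrals with $n\ll m\ll n^2$. It remains open whether the factor of two can be removed for spin-independent integrals, and whether a lattice of this size can work with a much smaller $U$.

\end{document}
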